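\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Remark}[Proposition]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\newcommand{\const}{\mathit{const}\,}

\begin{document}

\title[Failure of analytic hypoellipticity: a short proof]{A short proof of the failure of analytic hypoellipticity for Hoshiro's operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf ABSTRACT} By results of M. Christ, T. Hoshiro, and O. and R.~D. Costin, the operator $P=\partial_x^2+(x^k\partial_y-x^l\partial_t)^2$, $0\le k<l$, is not analytic hypoelliptic unless $(k,l)=(0,1)$. We give a short self-contained proof for all these pairs at once. A dilation shows that the Wronskian of the associated eigenvalue problem has an explicit finite limit along the imaginary axis, different from its value at the origin. Hadamard's theorem then gives infinitely many eigenvalues.

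\section{Introduction and result}

A differential operator $P$ is analytic hypoelliptic if a distribution $u$ is real analytic on every open set on which $Pu$ is. For sums of squares of real analytic vector fields, H\"ormander's bracket condition \cite{Hormander} implies the corresponding $C^\infty$ property. The example of Baouendi and Goulaouic \cite{BG} shows that it does not imply the analytic one.

We consider the operators on $\RR^3$
\begin{equation}\label{P}
P=\frac{\partial^2}{\partial x^2}+\left(x^k\frac{\partial}{\partial y}-x^l\frac{\partial}{\partial t}\right)^2
\end{equation}
with integers $0\le k<l$. All of them satisfy the bracket condition. The pair $(k,l)=(0,1)$ gives the sublaplacian of the Heisenberg group, which is analytic hypoelliptic. No other pair gives an analytic hypoelliptic operator, and this was established in several stages.

For $k=0$ the result is due to Helffer \cite{Helffer} and Pham The Lai and Robert \cite{PR} ($l=2$), Hanges and Himonas \cite{HH} ($l$ even) and Christ \cite{Christ92} ($l\ge2$). Hoshiro \cite{Hoshiro} introduced the family (\ref{P}). He treated the pairs for which $(l+1)/(l-k)$ is not an integer, and those for which this number and $l-k$ are both odd integers. O. and R.~D. Costin \cite{CC} settled all other pairs by matching asymptotic solutions along paths in the complex plane.

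Two further results cover parts of the range. Christ \cite[Proposition 1.7]{Christ96} solved the underlying eigenvalue problem in several cases, among them $l$ even, $l-k$ even, and $l+1$ divisible by $4$. Chanillo, Helffer and Laptev \cite{CHL} found a short proof for $l>2k+1$, based on Lidskii's trace theorem.

The aim of this paper is to prove the complete result, Theorem \ref{main} below, by one elementary argument which relies on none of these partial results.

\section{Outline of proof}

As in the works just cited, the problem is reduced to the ordinary differential equation
\begin{equation}\label{ode}
f''=(x^l-\zeta x^k)^2f .
\end{equation}

\begin{Lemma}\label{reduction}
If for some $\zeta\in\CC$ equation (\ref{ode}) has a solution $f\in L^\infty(\RR)$, $f\not\equiv0$, then $Pu=0$ has a solution which is smooth near the origin and is not analytic at the origin.
\end{Lemma}

This is well known (see \cite{Christ92}, \cite{Hoshiro}). The usual proof is recalled in \S\ref{pfreduction}.

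\begin{Theorem}\label{main}
Let $0\le k<l$ be integers with $(k,l)\ne(0,1)$. For infinitely many $\zeta\in\CC$, equation (\ref{ode}) has a solution $f\in L^\infty(\RR)$, $f\not\equiv0$. In particular, the operator (\ref{P}) is not analytic hypoelliptic.
\end{Theorem}

These values of $\zeta$ are obtained as zeros of a Wronskian. Put
\[
m=l-k,\qquad \rho=\frac{l+1}{m},\qquad \nu_j=\frac1{2j+2}.
\]

\begin{Proposition}\label{wronskian}
For all integers $0\le k<l$ there is an entire function $W$ with the following properties.

(i) If $W(\zeta)=0$, then (\ref{ode}) has a bounded solution $f\not\equiv0$ on $\RR$.

(ii) The order of $W$ is at most $\rho$.

(iii) We have $W(0)=2/\sin\pi\nu_l$, and
\begin{equation}\label{limit}
\lim_{\tau\to+\infty}W(\pm i\tau)=L:=
\begin{cases}
2/\sin\pi\nu_k & \text{if $m$ is even,}\\
2\cot\pi\nu_k & \text{if $m$ is odd.}
\end{cases}
\end{equation}
\end{Proposition}

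Theorem \ref{main} follows in a few lines from Hadamard's factorization theorem (\S\ref{existence}).

The idea of applying Hadamard's theorem to this Wronskian is Christ's \cite{Christ92}. He combines the upper bound (ii) with a lower bound for real $\zeta$, which produces zeros because in his case $\rho$ is not an integer. In \cite{CC} the equation is studied near a ray along which the zeros accumulate, and there both turning points, $x=0$ and $x^m=\zeta$, contribute.

What is different here is that $\zeta$ is taken imaginary. Then $x^l-\zeta x^k$ has positive real part for all $x>0$, so there is no turning point to cross and nothing to match. A dilation changes this polynomial into $\varepsilon x^l\mp ix^k$, and (\ref{limit}) is just continuity at $\varepsilon=0$, where the equation is solved by a Bessel function. A related reduction to the lower monomial at large coupling appears in Voros' work \cite{Voros} on the potentials $x^N+vx^M$. Our argument does not locate the zeros; for the pairs treated in \cite{CC}, that paper also gives asymptotics for a sequence of them.

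\section{Main Proofs}

\subsection{Notations}

The symbol $\const$ stands for positive constants depending only on $k$ and $l$. Fractional powers have their principal values, and $f\sim g$ means $f/g\to1$. We write $\sigma=(-1)^m$.

\subsection{General setting}

We let both coefficients in (\ref{ode}) vary and consider
\begin{equation}\label{odeQ}
f''=Q^2f,\qquad Q(x)=ax^l+bx^k .
\end{equation}
For $R\ge1$ let $\Omega_R$ be the set of $(a,b)\in\CC^2$ such that $|a|+|b|\ge1$ and
\begin{equation}\label{Omega}
\Re Q(x)\ge0,\qquad 3|Q(x)|\ge|a|x^l+|b|x^k\qquad\text{for all }x\ge R .
\end{equation}
Only two kinds of pairs will be used:
\begin{equation}\label{pairs}
(1,b)\in\Omega_R\ \text{ if }\ 2|b|\le R^m,\qquad\quad (a,\pm i)\in\Omega_1\ \text{ if }\ a\ge0 .
\end{equation}
In the first case (\ref{Omega}) holds because $|b|x^k\le x^l/2$. In the second it holds because $\Re Q=ax^l$ and $\Im Q=\pm x^k$. Set
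\[
S(x)=\int_0^xQ(s)\,ds,\qquad E=Q^{-1/2}e^{-S}.
\]

\begin{Lemma}\label{solution}
Let $R\ge1$ and $(a,b)\in\Omega_R$.

(i) Equation (\ref{odeQ}) has exactly one solution $f=f_{a,b}$ on $\RR$ such that
\begin{equation}\label{normal}
f\sim E,\qquad f'\sim-QE\qquad(x\to+\infty).
\end{equation}

(ii) The values $f_{a,b}(0)$ and $f'_{a,b}(0)$ are continuous on $\Omega_R$. For $a=1$ they are holomorphic in the disk $2|b|<R^m$.

(iii) With $\mu=|a|R^l+|b|R^k$ we have $|f_{a,b}(0)|+|f'_{a,b}(0)|\le\const e^{3\mu R}$.
\end{Lemma}

This is the classical Liouville--Green approximation (cf. \cite[Chapter 6]{Olver}), and it is proved in \S\ref{pfsolution}. By uniqueness, $f_{a,b}$ does not depend on $R$.

When $Q$ is a monomial the solution is explicit, as is also classical.

\begin{Lemma}\label{monomial}
Let $Q=cx^j$, where $j\in\{k,l\}$, $|c|=1$ and $\Re c\ge0$. The solution satisfying (\ref{normal}) has
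\[
f(0)=A_j\,c^{-\nu_j},\qquad f'(0)=-B_j\,c^{\nu_j},
\]
where $A_j,B_j$ do not depend on $c$ and $A_jB_j=1/\sin\pi\nu_j$.
\end{Lemma}

The calculation is in \S\ref{pfmonomial}.

\subsection{The Wronskian: proof of Proposition \ref{wronskian}}

For the pairs in (\ref{pairs}) define
\[
w(a,b)=-f_{a,b}(0)\,f'_{a,\sigma b}(0)-f'_{a,b}(0)\,f_{a,\sigma b}(0),
\]
and let $W(\zeta)=w(1,-\zeta)$. Since $R$ is arbitrary in Lemma \ref{solution}(ii), $W$ is entire.

(i) The functions $f_{1,-\zeta}(x)$ and $f_{1,-\sigma\zeta}(-x)$ are nonzero solutions of (\ref{ode}), and $W(\zeta)$ is their Wronskian. By (\ref{normal}) the first tends to $0$ at $+\infty$ and the second at $-\infty$. If $W(\zeta)=0$ they are proportional, hence bounded on $\RR$.

(ii) Apply Lemma \ref{solution}(iii) with $R^m=1+2|\zeta|$. Then $\mu R\le2R^{l+1}$, so
\[
|W(\zeta)|\le\const\exp\big(12(1+2|\zeta|)^\rho\big).
\]

(iii) For $\lambda>0$ the substitution
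\[
Q(x)\mapsto\lambda Q(\lambda x),\qquad f(x)\mapsto\lambda^{-1/2}f(\lambda x)
\]
preserves (\ref{odeQ}) and (\ref{normal}). It replaces $(a,b)$ by $(\lambda^{l+1}a,\lambda^{k+1}b)$, and it multiplies $f(0)$ by $\lambda^{-1/2}$ and $f'(0)$ by $\lambda^{1/2}$. Hence it leaves $w$ unchanged. Taking $\lambda=\tau^{-1/(k+1)}$ and using continuity on $\Omega_1$, we get
\[
W(\pm i\tau)=w\big(\tau^{-\frac{l+1}{k+1}},\mp i\big)\longrightarrow w(0,\mp i)\qquad(\tau\to+\infty).
\]
By Lemma \ref{monomial} with $j=k$ and $c=\mp i$,
\[
w(0,c)=\frac{c^{-\nu_k}(\sigma c)^{\nu_k}+c^{\nu_k}(\sigma c)^{-\nu_k}}{\sin\pi\nu_k}.
\]
The numerator is $2$ if $\sigma=1$ and $2\cos\pi\nu_k$ if $\sigma=-1$, which proves (\ref{limit}). The same lemma with $j=l$ and $c=1$ gives $W(0)=2/\sin\pi\nu_l$. \qed

\subsection{Existence of bounded solutions: proof of Theorem \ref{main}}\label{existence}

By Proposition \ref{wronskian}(i) and Lemma \ref{reduction}, it suffices to show that $W$ has infinitely many zeros. Suppose it does not. By Hadamard's theorem \cite[\S8.24]{Titchmarsh}, an entire function of order at most $\rho$ with finitely many zeros has the form
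\[
W=q\,e^{p},\qquad p,q\ \text{polynomials},\quad q\not\equiv0,\quad\deg p\le\rho .
\]

Assume first that $L\ne0$. Then $\Re p(i\tau)+\log|q(i\tau)|$ has a finite limit as $\tau\to+\infty$. The real polynomial $\Re p(i\tau)$ is therefore $O(\log\tau)$, hence constant. So $q(i\tau)$ is bounded, and $q$ is constant. Now $\exp(i\,\Im p(i\tau))$ has a limit, which forces the real polynomial $\Im p(i\tau)$ to be constant too. Thus $W$ is constant. This is impossible, since $0<\nu_l<\nu_k\le1/2$ gives
\[
L\le\frac2{\sin\pi\nu_k}<\frac2{\sin\pi\nu_l}=W(0).
\]

If $L=0$, then $k=0$ by (\ref{limit}). Since $(k,l)\ne(0,1)$, we have $\rho=1+1/l<2$, so $\deg p\le1$. Then $W(\zeta)W(-\zeta)=e^{2p(0)}q(\zeta)q(-\zeta)$ is a nonzero polynomial which tends to $0$ along the imaginary axis, again a contradiction. \qed

\begin{Remark}
The pair $(0,1)$ was excluded only in the last paragraph. For this pair $L=0$ and $\rho=2$. A translation gives $f_{1,-\zeta}(x)=e^{\zeta^2/2}f_{1,0}(x-\zeta)$ for real $\zeta$, so $W(\zeta)=2\sqrt2\,e^{\zeta^2}$, which indeed has no zeros.
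\end{Remark}

\section{Proof of auxiliary Lemmas}

\subsection{Proof of Lemma \ref{reduction}}\label{pfreduction}

Since $f$ is bounded, (\ref{ode}) shows that $f''$ grows at most polynomially. The same then holds for $f'$ and, by differentiating (\ref{ode}), for every derivative. Let $M=|\zeta|+1$ and, for $|y|<1$,
\[
u(x,y,t)=\int_0^\infty f(rx)\exp\left(ir^{l+1}t+(i\zeta y-M)r^{k+1}\right)dr .
\]
The exponential has modulus at most $\exp(-r^{k+1})$, so $u$ is smooth and may be differentiated under the integral. The vector field $x^k\partial_y-x^l\partial_t$ multiplies the integrand by $-ir\big((rx)^l-\zeta(rx)^k\big)$. Hence $Pu=0$, by (\ref{ode}).

As $f\not\equiv0$, we have $f^{(j)}(0)\ne0$ for $j=0$ or $j=1$. For this $j$,
\[
\left|\partial_t^n\partial_x^ju(0)\right|=\frac{|f^{(j)}(0)|}{k+1}\,M^{-\beta_n}\,\Gamma(\beta_n),\qquad\beta_n=\frac{n(l+1)+j+1}{k+1}.
\]
By Stirling's formula the logarithm of this quantity is $\frac{l+1}{k+1}\,n\log n+O(n)$. If $u$ were analytic at the origin, it would be at most $n\log n+O(n)$. \qed

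\subsection{Proof of Lemma \ref{solution}}\label{pfsolution}

(i) For $x\ge R$, condition (\ref{Omega}) gives $|Q|\ge1/3$, $x|Q'|\le3l|Q|$ and $x^2|Q''|\le3l^2|Q|$. Therefore $|Q'/Q^2|\le\const x^{-1}$, and the function
\[
\psi=Q^{-1/2}\big(Q^{-1/2}\big)''=\frac{3(Q')^2}{4Q^3}-\frac{Q''}{2Q^2}
\]
satisfies $|\psi(x)|\le Cx^{-2}$, with $C$ depending only on $l$. Since $E''=(Q^2+Q\psi)E$, a function $f=Eh$ solves (\ref{odeQ}) on $[R,\infty)$ if and only if
\begin{equation}\label{eqh}
(E^2h')'=-e^{-2S}\psi h .
\end{equation}
Consider the integral equation
\begin{equation}\label{volterra}
h(x)=1-\frac12\int_x^\infty\left(1-e^{2S(x)-2S(s)}\right)\psi(s)h(s)\,ds,\qquad x\ge R .
\end{equation}
The exponential has modulus at most $1$ because $\Re Q\ge0$, so the kernel is bounded by $Cs^{-2}$. Iteration gives a solution $h=\sum_{n\ge0}h_n$, where $h_0=1$ and, by induction, $|h_n(x)|\le(C/x)^n/n!$. In particular $|h-1|\le\const x^{-1}$. Differentiating (\ref{volterra}), we find
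\begin{equation}\label{hprime}
h'(x)=Q(x)\int_x^\infty e^{2S(x)-2S(s)}\psi(s)h(s)\,ds .
\end{equation}
This implies both (\ref{eqh}) and $|h'/Q|\le\const x^{-1}$. So $f=Eh$ solves (\ref{odeQ}), and it extends to a solution on $\RR$. From
\[
f'=-QE\left[\Big(1+\frac{Q'}{2Q^2}\Big)h-\frac{h'}Q\right]
\]
we obtain
\begin{equation}\label{uniform}
\left|\frac fE-1\right|+\left|\frac{f'}{QE}+1\right|\le\const x^{-1}\qquad(x\ge R),
\end{equation}
which proves (\ref{normal}).

If two solutions satisfy (\ref{normal}), their Wronskian is constant and is $o(|QE^2|)=o(|e^{-2S}|)=o(1)$ as $x\to+\infty$. They are therefore proportional, and by (\ref{normal}) equal.

(ii) The bounds above are uniform on $\Omega_R$. By dominated convergence each $h_n(x)$, hence $h(x)$, and by (\ref{hprime}) also $h'(x)$, is continuous on $\Omega_R$ and, for $a=1$, holomorphic in $2|b|<R^m$. The same follows for $f(R)$ and $f'(R)$. It passes to $f(0)$ and $f'(0)$ because (\ref{odeQ}) is linear, with coefficients polynomial in $a$ and $b$.

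(iii) We have $\mu\ge1$, and $|Q|\le\mu$ on $[0,R]$. Hence $|E(R)|\le\sqrt3\,e^{\mu R}$, and by (\ref{uniform}) the vector $F=(\mu f,f')$ satisfies $|F(R)|\le\const\mu e^{\mu R}$. On $[0,R]$ we have $|F'|=|(\mu f',Q^2f)|\le\mu|F|$. Gronwall's inequality gives
\[
|F(0)|\le\const\mu e^{2\mu R}\le\const e^{3\mu R},
\]
and (iii) follows. \qed

\subsection{Proof of Lemma \ref{monomial}}\label{pfmonomial}

Write $\nu=\nu_j$, so that $S=2\nu cx^{j+1}=2\nu xQ$. Let $K_\nu$ be the modified Bessel function (see \S\ref{bessel}), and for $x>0$ put
\[
f(x)=\left(\frac{4\nu x}\pi\right)^{1/2}v(x),\qquad v(x)=K_\nu(S(x)).
\]
By (\ref{Kode}) we have $(x\,d/dx)^2v=(x^2Q^2+\frac14)v$, which is equivalent to $f''=Q^2f$. By (\ref{Kinfty}), and since $|xQ|\to\infty$, this solution satisfies (\ref{normal}). By (\ref{Kzero}),
\[
f(x)=\left(\frac\nu\pi\right)^{1/2}\Big[\Gamma(\nu)(\nu c)^{-\nu}+\Gamma(-\nu)(\nu c)^{\nu}x\Big]+O(x^2)\qquad(x\to0^+).
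\]
Thus $f(0)$ and $f'(0)$ have the stated form, and
\[
A_jB_j=-\frac\nu\pi\,\Gamma(\nu)\Gamma(-\nu)=\frac{\Gamma(\nu)\Gamma(1-\nu)}\pi=\frac1{\sin\pi\nu}
\]
by Euler's reflection formula. \qed

\section{Appendix}

\subsection{Formulas for $K_\nu$}\label{bessel}

The following standard facts are in \cite[\S\S10.25, 10.27, 10.40]{NIST}. For $0<\nu<1$ and $|\arg z|\le\pi/2$,
\begin{equation}\label{Kode}
\left(z\frac d{dz}\right)^2K_\nu=(z^2+\nu^2)K_\nu .
\end{equation}
As $z\to\infty$,
\begin{equation}\label{Kinfty}
K_\nu(z)\sim-K_\nu'(z)\sim\left(\frac\pi{2z}\right)^{1/2}e^{-z}.
\end{equation}
As $z\to0$,
\begin{equation}\label{Kzero}
2K_\nu(z)=\Gamma(\nu)\left(\frac z2\right)^{-\nu}+\Gamma(-\nu)\left(\frac z2\right)^{\nu}+O\big(|z|^{2-\nu}\big).
\end{equation}

\begin{thebibliography}{99}

\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators}, Bull. Amer. Math. Soc. 78 (1972), 483--486.

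\bibitem{CHL} S. Chanillo, B. Helffer and A. Laptev, \emph{Nonlinear eigenvalues and analytic hypoellipticity}, J. Funct. Anal. 209 (2004), 425--443.

\bibitem{Christ92} M. Christ, \emph{Some non-analytic-hypoelliptic sums of squares of vector fields}, Bull. Amer. Math. Soc. 26 (1992), 137--140.

\bibitem{Christ96} M. Christ, \emph{Analytic hypoellipticity in dimension two}, preprint (1996), arXiv:math/9602209.

\bibitem{CC} O. Costin and R. D. Costin, \emph{Failure of analytic hypoellipticity in a class of differential operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 21--45.

\bibitem{HH} N. Hanges and A. A. Himonas, \emph{Singular solutions for sums of squares of vector fields}, Comm. Partial Differential Equations 16 (1991), 1503--1511.

\bibitem{Helffer} B. Helffer, \emph{Conditions n\'ecessaires d'hypoanalyticit\'e pour des op\'erateurs invariants \`a gauche homog\`enes sur un groupe nilpotent gradu\'e}, J. Differential Equations 44 (1982), 460--481.

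\bibitem{Hormander} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{Hoshiro} T. Hoshiro, \emph{Failure of analytic hypoellipticity for some operators of $X^2+Y^2$ type}, J. Math. Kyoto Univ. 35 (1995), 569--581.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PR} Pham The Lai and D. Robert, \emph{Sur un probl\`eme aux valeurs propres non lin\'eaire}, Israel J. Math. 36 (1980), 169--186.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Voros} A. Voros, \emph{From exact-WKB towards singular quantum perturbation theory}, arXiv:math-ph/0312024.

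\end{thebibliography}

\end{document}
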